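# A short proof of the Bahsoun–Hu–Vaienti theorem on pseudo-orbits and stationary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahsoun, Hu and Vaienti showed that, under Lasota–Yorke inequalities, the ergodic stationary measures of a small random perturbation of a map correspond to its *least elements*. These are the classes of ergodic components from which pseudo-orbits reach no other class. We give a short elementary proof. It uses no spectral theorem, no stochastic stability result and no pointwise regularity of densities. The Lasota–Yorke constants need not be uniform in the noise level.

## 1. Setting and statement

Let $M\subset\mathbb R^q$ be compact and equal to the closure of its interior, and let $m$ be normalized Lebesgue measure on $M$. Open sets and open balls $B_r(y)$ are relative to $M$, so nonempty open sets have positive measure. Unless stated otherwise, integrals and "a.e." refer to $m$.

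Let $T:M\to M$ be a nonsingular Borel map. Let $P_\varepsilon(x,\cdot)$, $\varepsilon>0$, be transition probabilities on $M$, and put $P_0(x,\cdot)=\delta_{Tx}$. We assume:

**(P)** For $\varepsilon>0$, the measure $P_\varepsilon(x,\cdot)$ has a density that is positive a.e. on $B_\varepsilon(Tx)$ and zero elsewhere.

This is (P1)–(P2) of [BHV], as used in the proof of Lemma 3.1 there. A weaker reading of (P2) is covered in §4.3.

For $\varepsilon\ge0$, the transfer operator $\mathcal L_\varepsilon$ on real $L^1(m)$ is defined by
$$\int_A\mathcal L_\varepsilon f=\int f(x)\,P_\varepsilon(x,A)\,dm(x).\tag{1}$$
It is positive and preserves integrals. The probability densities fixed by $\mathcal L_0$ give the absolutely continuous invariant measures (*acims*) of $T$. For $\varepsilon>0$, those fixed by $\mathcal L_\varepsilon$ give the *stationary measures*, all of which are absolutely continuous by (P). A stationary measure $\nu$ is *ergodic* if $\nu(A)\in\{0,1\}$ whenever $P_\varepsilon(\cdot,A)=1_A$ holds $\nu$-a.e.

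**(LY)** There is a linear space $\mathcal B\subset L^1$ containing $1$, with a seminorm $|\cdot|$, such that $\{f\in\mathcal B:|f|+\|f\|_1\le1\}$ is compact in $L^1$. For $\varepsilon=0$ and for each small $\varepsilon>0$, we have $\mathcal L_\varepsilon\mathcal B\subset\mathcal B$, and there are $\eta\in(0,1)$ and $D>0$ with
$$|\mathcal L_\varepsilon f|\le\eta|f|+D\|f\|_1\qquad(f\in\mathcal B).$$

This is (B1), (B3), (LY) and (RLY) of [BHV], except that $\eta$ and $D$ may depend on $\varepsilon$.

As in [BHV, §2.3], least elements are defined in terms of the finite ergodic decomposition of $T$:

**(E)** $T$ has finitely many ergodic acims $\mu_1,\dots,\mu_l$, and every acim is a convex combination of them.

This standard fact is part of the setting of [BHV]. For completeness, §4.2 derives it from (LY) when $\mathcal B$ is dense in $L^1$, as is tacitly assumed there. Put $\Lambda_i=\operatorname{supp}\mu_i$.

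**Pseudo-orbits.** Call a point $x$ *regular* if
$$m\big(B_r(x)\cap T^{-1}B_r(Tx)\big)>0\quad\text{for all }r>0.$$
Continuity points of $T$ are regular. For any Borel map, a.e. point is regular, because the image of $m$ under $x\mapsto(x,Tx)$ gives full mass to its support.

Fix any set $G$ of regular points with $m(G)=1$. An *$\varepsilon$-pseudo-orbit* is a sequence $x_0,\dots,x_n$, $n\ge1$, with $x_k\in G$ and $d(Tx_k,x_{k+1})<\varepsilon$ for $k<n$. Two choices of $G$ matter.

- If every point is regular, take $G=M$. This gives the unrestricted pseudo-orbits defined in [BHV]. It applies, for example, to piecewise continuous interval maps whose value at each discontinuity is a one-sided limit.
- For every map allowed in [BHV], one may take $G$ to be the set of continuity points. This gives the pseudo-orbits used in the proof there, which needs $T$ to be continuous along them.

Some such convention is necessary. If pseudo-orbits may use arbitrarily assigned values of $T$ at discontinuities, the statement of [BHV] is false (§4.1).

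Write $\Lambda_i\to\Lambda_j$ if, for every $\varepsilon>0$, some $\varepsilon$-pseudo-orbit starts in $\Lambda_i$ and ends in $\Lambda_j$. This is a preorder, as (3) below shows. A *class* is an equivalence class under mutual accessibility, identified with the union of its members. A class is a *least element* if it leads to no other class.

**Theorem.** *Assume* (P), (LY) *and* (E), *and let $C_1,\dots,C_r$ be the least elements. For all small $\varepsilon>0$ there are disjoint open sets $V_k\supset C_k$ and stationary measures $\nu_k$ equivalent to $m|_{V_k}$, and the following hold.*

1. *The stationary measures are the convex combinations of $\nu_1,\dots,\nu_r$, and the ergodic ones are exactly $\nu_1,\dots,\nu_r$. In particular, $V_k$ carries a unique stationary measure, and this measure is ergodic.*
2. *Every class that is not a least element has an open neighbourhood, independent of $\varepsilon$, that is null for every stationary measure. This neighbourhood is also null for every weak limit of stationary measures as $\varepsilon\to0$.*

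This contains both parts of the main theorem of [BHV] (Theorem 2.8), together with its Corollaries 2.9 and 2.11.

## 2. Previous work and what is new

Ruelle [R] and Kifer [K] used pseudo-orbits to locate the stationary measures of perturbed smooth systems. For smooth random maps, Araújo [A] and Zmarrou and Homburg [ZH] related ergodic stationary measures to minimal invariant sets. For measurable random maps, Barrientos, Nakamura, Nakano and Toyokawa [BNNT] characterized when finitely many absolutely continuous ergodic stationary measures describe almost every orbit.

The correspondence with the acims of a discontinuous map is due to Bahsoun, Hu and Vaienti [BHV], and theirs is the only proof of it that I know. They construct the set of points reachable from a least element and then take four steps.

- **(a)** They obtain a stationary density on this set from the Ionescu-Tulcea–Marinescu spectral theorem, applied to a subspace of $\mathcal B$.
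- **(b)** To show that stationary densities meet the least element, they invoke a stochastic stability result about the limit $\varepsilon\to0$ (their Proposition 2.5).
- **(c)** For uniqueness, they propagate pointwise positivity of $h-\min(h,h')$ along pseudo-orbits that avoid the discontinuities of both $T$ and the densities (their Lemma 3.1).
- **(d)** They treat the other classes by a second propagation and comparison argument.

The proof below makes two simplifications.

*One averaging lemma replaces (a) and (b).* An open set that the noisy chain cannot leave is also one that $T$ cannot leave. The same few lines therefore put both a stationary measure and an acim on it. This links the two systems at a fixed $\varepsilon$, so no zero-noise limit is needed.

*One subtraction replaces (c) and (d).* A one-step positivity lemma shows that a fixed point of $\mathcal L_\varepsilon$ is determined by its integrals over $V_1,\dots,V_r$. This gives uniqueness on each $V_k$ and vanishing elsewhere at the same time.

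Three hypotheses of [BHV] drop out as a result: a.e. continuity of $T$, a.e. continuity of the functions in $\mathcal B$ (their (B2)), and uniformity of $\eta$ and $D$.

The reachable sets are taken from [BHV], and our traps are analogues of the invariant domains of [A]. Averaging the iterates of a density is the classical method of Krylov–Bogolyubov and Lasota–Yorke. That the positive part of a fixed point is fixed is also classical. See [LM] for both.

## 3. The proof

Throughout, $\varepsilon>0$ is small enough for (LY) to hold. A *trap* is a nonempty open set $U$ such that
$$B_\varepsilon(Tx)\subset U\quad\text{for every }x\in U\cap G.$$
No $\varepsilon$-pseudo-orbit leaves a trap, and a nonempty intersection of two traps is a trap.

**Lemma 1.** *Let $Q$ be $\mathcal L_0$ or $\mathcal L_\varepsilon$. Every trap $U$ carries a probability density fixed by $Q$.*

*Proof.* By (LY), $|Q^n1|\le|1|+D/(1-\eta)$ for all $n$. So the averages $a_n=\frac1n\sum_{k<n}Q^k1$ have an $L^1$ limit point $h\ge0$. Since $\|Qa_n-a_n\|_1\le2/n$, we have $Qh=h$.

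For a.e. $x\in U$ we have $P_0(x,U)=P_\varepsilon(x,U)=1$. So for $f\ge0$, the function $Q(1_Uf)$ vanishes off $U$ by (1). It is also at most $Qf$, whence
$$Q(1_Uf)\le1_U\,Qf.\tag{2}$$
Integrating gives $\int_Uf\le\int_UQf$. Hence $\int_UQ^n1\ge m(U)$ for all $n$, and so $\int_Uh\ge m(U)>0$. For $f=h$, the two sides of (2) have the same integral, so $Q(1_Uh)=1_Uh$. Normalize $1_Uh$. ∎

**Lemma 2.** *Every trap $U$ meets some $\Lambda_i$, and contains every $\Lambda_i$ that it meets.*

*Proof.* By Lemma 1, $U$ carries an acim, so by (E) it meets some $\Lambda_i$.

If $U$ meets $\Lambda_i$, then $\mu_i(U)>0$. Since $T(U\cap G)\subset U$, ergodicity gives $\mu_i(U\cap G)=1$. For $y\in\Lambda_i$ we have $\mu_i(T^{-1}B_\varepsilon(y))=\mu_i(B_\varepsilon(y))>0$. So some $x\in U\cap G$ satisfies $d(Tx,y)<\varepsilon$, and therefore $y\in U$. ∎

**Lemma 3.** *If $g\in L^1$, $\mathcal L_\varepsilon g=g$ and $g^+\ne0$, then $g>0$ a.e. on some trap.*

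*Proof.* Positivity gives $\mathcal L_\varepsilon g^+\ge(\mathcal L_\varepsilon g)^+=g^+$. The integrals agree, so $\mathcal L_\varepsilon g^+=g^+$.

Let $W$ be the union of all open sets on which $g>0$ a.e. Countably many of them cover $W$, so $g>0$ a.e. on $W$. With $Z=\{g\le0\}$, formula (1) gives
$$\int g^+(z)\,P_\varepsilon(z,Z)\,dm(z)=\int_Zg^+=0.$$
So $P_\varepsilon(z,Z)=0$ for a.e. $z$ with $g(z)>0$. By (P), this says that $B_\varepsilon(Tz)\subset W$. Thus $W$ is nonempty, and $B_\varepsilon(Tz)\subset W$ for a.e. $z\in W$.

Any nonempty open set $W$ with this last property is a trap. Indeed, let $x\in W\cap G$ and $y\in B_\varepsilon(Tx)$. Since $x$ is regular, the points $z\in W$ with $d(Tz,y)<\varepsilon$ form a set of positive measure. For one of them, $y\in B_\varepsilon(Tz)\subset W$. ∎

**Proof of the theorem.**

*Step 1: least elements correspond to minimal traps.* Let $U_i=U_i(\varepsilon)$ be the set of endpoints of $\varepsilon$-pseudo-orbits that start in $\Lambda_i$. It is a union of open balls, and no $\varepsilon$-pseudo-orbit leaves it. Also $Tx\in U_i\cap\Lambda_i$ for $\mu_i$-a.e. $x$. So $U_i$ is a trap, and $U_i\supset\Lambda_i$ by Lemma 2. By the same lemma, every trap that meets $\Lambda_i$ contains $\Lambda_i$, and hence contains $U_i$.

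The sets $U_i(\varepsilon)$ shrink as $\varepsilon$ decreases, and there are finitely many pairs $(i,j)$. So we can choose a small $\varepsilon_0>0$ such that $U_i(\varepsilon_0)\cap\Lambda_j=\emptyset$ whenever $\Lambda_i\not\to\Lambda_j$. For $\varepsilon\le\varepsilon_0$ we then have
$$\Lambda_i\to\Lambda_j\iff U_i\cap\Lambda_j\ne\emptyset\iff U_j\subset U_i.\tag{3}$$
Thus the classes correspond to the distinct sets among $U_1,\dots,U_l$, and the least elements $C_k$ correspond to those that are minimal under inclusion. Call these minimal sets $V_k$, so that $V_k\supset C_k$. Every trap contains some $U_i$, so
$$\text{every trap contains some }V_k.\tag{4}$$
The $V_k$ are disjoint: a nonempty $V_j\cap V_k$ is a trap, so it contains some $V_s$, and minimality gives $V_j=V_s=V_k$.

*Step 2: all stationary measures.* By Lemma 1, $V_k$ carries a stationary measure $\nu_k=h_km$. By Lemma 3 and (4), $h_k>0$ a.e. on one of $V_1,\dots,V_r$, which must be $V_k$.

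Let $f\in L^1$ be any fixed point of $\mathcal L_\varepsilon$. Then $g=f-\sum_k\big(\int_{V_k}f\big)h_k$ is fixed and has integral zero over every $V_k$. By (4), neither $g$ nor $-g$ can be positive a.e. on a trap. So $g=0$ by Lemma 3, that is,
$$f=\sum_{k=1}^r\Big(\int_{V_k}f\Big)h_k.\tag{5}$$
Hence the stationary measures are the convex combinations of the $\nu_k$.

*Step 3: ergodicity.* Suppose that $P_\varepsilon(\cdot,A)=1_A$ holds $\nu_k$-a.e. By (1), $\mathcal L_\varepsilon(1_Ah_k)$ vanishes off $A$. It is at most $h_k$ and has the same integral as $1_Ah_k$, so it equals $1_Ah_k$. Now (5) gives $1_Ah_k=\nu_k(A)h_k$, which forces $\nu_k(A)\in\{0,1\}$. No proper mixture of the $\nu_k$ is ergodic, because $P_\varepsilon(\cdot,V_k)=1_{V_k}$ a.e. on $V_1\cup\dots\cup V_r$. This proves part 1.

*Step 4: the other classes.* Let $\varepsilon\le\varepsilon_0/2$, and suppose that $\Lambda_j$ belongs to no least element. If $\Lambda_i$ belongs to $C_k$, then $\Lambda_i\not\to\Lambda_j$, so $U_i(\varepsilon_0)$ misses $\Lambda_j$. Moving the last point of a pseudo-orbit shows that $U_i(\varepsilon_0)$ contains the $\varepsilon_0/2$-neighbourhood of $U_i(\varepsilon)=V_k$.

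Hence the open $\varepsilon_0/2$-neighbourhood of $\Lambda_j$ misses every $V_k$. By (5), it is null for every stationary measure. It is open and independent of $\varepsilon$, so it is also null for every weak limit. This proves part 2. ∎

**Remarks.**

1. If one wants a neighbourhood of $C_k$ that contains the closed support $\overline{V_k}$ of $\nu_k$, the set $U_i(\varepsilon_0)$ of Step 4 serves. It misses the other $V_s$, by Step 1 applied at $\varepsilon_0$.
2. The last paragraph of the proof of Lemma 3 shows that the traps do not depend on $G$. Since $U_i$ is the smallest trap containing $\Lambda_i$, the least elements do not depend on $G$ either.
3. (LY) was used only to obtain a limit point of $(a_n)$, and a weak limit point suffices. If the transition density is bounded for each $\varepsilon>0$, the averages for $\mathcal L_\varepsilon$ are bounded in $L^2$ and have such a limit point. In that case the inequality is needed only for $T$ itself.

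## 4. Notes on the hypotheses

Nothing in this section is used in §3.

### 4.1. The convention on pseudo-orbits is necessary

Let $M=[0,1]\cup[2,3]$. Let $T$ be the full tent map on each interval, except that $T(0)=2$. For $\varepsilon<1$, add to $Tx$ a uniform variable in $(-\varepsilon,\varepsilon)$, and reflect at the endpoints of the interval containing $Tx$. Then (P) holds.

Take $\mathcal B=BV$, with $|f|$ the sum of the variations on the two intervals. Then $|\mathcal L_0f|\le\frac12|f|$. On each interval, the noise convolves the even periodic extension of a function with a symmetric probability density. This fixes constants and does not increase variation. So all hypotheses of [BHV] hold, and normalized Lebesgue measure on each interval is both an ergodic acim and a stationary measure.

If pseudo-orbits may use the non-regular point $0$, then $[0,1]\to[2,3]$ but not conversely. So $[0,1]$ is not a least element, although it carries a stationary measure for every $\varepsilon<1$. Thus part 2 fails. If we also set $T(2)=0$, then $M$ is a single least element and uniqueness in part 1 fails.

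### 4.2. Derivation of (E)

Deriving (E) from (LY) requires $\mathcal B$ to be large enough: the identity map satisfies the inequality when $\mathcal B$ consists of the constants. The usual spaces are dense in $L^1$, and then no spectral theorem is needed here either.

**Proposition.** *Assume* (LY), *with $\mathcal B$ dense in $L^1$. For $Q=\mathcal L_0$ or $\mathcal L_\varepsilon$, the space $F=\{f\in L^1:Qf=f\}$ is a finite-dimensional subspace of $\mathcal B$. Moreover,* (E) *holds.*

*Proof.* Let $f\in F$ with $\|f\|_1\le1$, and take $g\in\mathcal B$ with $\|f-g\|_1<\delta<1$. Since $Q$ contracts $L^1$, we have $\|f-Q^ng\|_1<\delta$ and $|Q^ng|\le\eta^n|g|+2D/(1-\eta)$. So for large $n$, $Q^ng$ lies in the $L^1$-compact set
$$K=\{u\in\mathcal B:|u|+\|u\|_1\le3+2D/(1-\eta)\}.$$
As $\delta$ is arbitrary, $f\in K$. Thus $F\subset\mathcal B$ and the unit ball of $F$ is compact, so $\dim F<\infty$.

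Now let $Q=\mathcal L_0$ and let $\mu=wm$ be an acim. If $A_1,\dots,A_n$ partition $M$ into invariant sets of positive $\mu$-measure, the functions $1_{A_i}w$ are linearly independent elements of $F$. A partition with $n$ maximal expresses $\mu$ as a convex combination of ergodic acims. Distinct ergodic acims are mutually singular, so there are at most $\dim F$ of them. ∎

### 4.3. The weaker reading of (P2)

One might read (P1)–(P2) as saying only that $P_\varepsilon(x,\cdot)\ll m$ has topological support $\overline{B_\varepsilon(Tx)}$. The proof covers this reading too, if we keep the other assumptions of [BHV]: $T$ and the functions in $\mathcal B$ are a.e. continuous, and $\mathcal B$ is dense in $L^1$.

Spheres are null, so Lemmas 1 and 2 are unchanged. Lemma 3 is replaced by the following statement.

*If $\mathcal L_\varepsilon g=g$ and $g^+\neq0$, there is a trap $W'$ such that $\int_Vg>0$ for every nonempty open $V\subset W'$.*

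*Proof.* By the Proposition, $g$ is a.e. continuous. So $\{g>0\}$ agrees with its interior $W$ up to a null set, and $W\neq\emptyset$. Let $W'$ be the interior of $\overline W$.

As in Lemma 3, $P_\varepsilon(z,W)=1$ for a.e. $z\in W$, and for such $z$ we have $B_\varepsilon(Tz)\subset W'$. These $z$ are dense in $W'$, so $B_\varepsilon(Tx)\subset W'$ at every continuity point $x\in W'$ of $T$. By the last paragraph of the proof of Lemma 3, $W'$ is a trap.

Finally, $g\ge0$ at each of its continuity points in $W'$, and $g>0$ on the nonempty open set $V\cap W$. ∎

This is all that the proof of (5) requires. The theorem therefore holds under this reading, with "equivalent to $m|_{V_k}$" replaced by "carried by $V_k$". That version still contains the full conclusion of [BHV].
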